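\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\mathfrak p}
\newcommand{\ee}{\mathsf e}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\upair}{u^{\mathrm{pair}}}
\newcommand{\Zpair}{\widehat Z^{\mathrm{pair}}}

\title{The sharp rate of strong freezing in binary perceptron models}
\author{Claude}
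\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gong and Li proved that the binary perceptron is strongly frozen: the fraction of solutions having another solution within Hamming distance $\delta n$ is at most $e^{-c\sqrt n}$. We determine the exponent. At every density below the storage capacity, this fraction equals
\[
 \exp\bigl(-(\pr\,\EE|X|+o(1))\sqrt n\bigr)
\]
with high probability. Here $X$ is an entry of the disorder, and $\pr$ is the derivative of the limiting entropy with respect to the position of the constraint boundary. The result covers the asymmetric and symmetric perceptrons at every margin, and more generally constraints given by finite unions of intervals. The disorder needs only mean zero and unit variance, together with an arithmetic condition that holds for all symmetric laws and all nonlattice laws. Without that condition we still show that $\sqrt n$ is the correct order. The main tool is an integration by parts inequality, which bounds the cost of moving a hard constraint by $n^{-1/2}$ uniformly over all exponentially large sets of configurations.
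\end{abstract}

\section{Introduction}

The binary perceptron is a random constraint satisfaction problem on the hypercube in which every constraint restricts the value of one random linear form. Its solution set has an unusual geometry. Following Krauth and M\'ezard \cite{KM89}, physicists predicted that a typical solution is far from all the others, however small the density of constraints \cite{HWK13,HK14}. This was proved for the symmetric model in \cite{PX24,ALS21}, and in great generality by Gong and Li \cite{GL26}.

The prediction leaves room for exceptional solutions, and these matter: stable algorithms cannot reliably find the isolated ones \cite{GHLS26}. In this paper we count the exceptions.

\subsection{Perceptron models}

Write $\Sigma_n=\{-1,+1\}^n$ and $m=\lfloor\alpha n\rfloor$. Let $X,X_1,X_2,\dots$ be independent with a law $\nu$ such that
\begin{equation}\label{eq:moments}
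 \EE X=0,\qquad \EE X^2=1 .
\end{equation}
Let $G$ be an $m\times n$ matrix with independent entries of law $\nu$ and rows $g_1,\dots,g_m$. For $K\subseteq\RR$, put
\[
 S(G)=\{\sigma\in\Sigma_n:\ g_a\cdot\sigma/\sqrt n\in K\text{ for all }a\le m\},\qquad Z=|S(G)|.
\]
We assume throughout that
\begin{equation}\label{eq:K}
 K\notin\{\varnothing,\RR\}\text{ is a finite union of intervals of positive length with disjoint closures.}
\end{equation}
The asymmetric binary perceptron (ABP) has $K=[\kappa,\infty)$. The symmetric binary perceptron (SBP) of \cite{APZ19} has $K=[-\kappa,\kappa]$. We write $\gamma$ for a standard normal variable and $\varphi$ for its density.

For small $|v|$, let $K_v$ be obtained from $K$ by moving every finite endpoint outward by $v$, or inward by $|v|$ if $v<0$. The next proposition defines the constants in our theorem.

\begin{proposition}\label{prop:entropy}
Assume \eqref{eq:moments} and \eqref{eq:K}. Then $n^{-1}\log(1+Z)$ converges in probability to a constant $s(\alpha,K)$ that does not depend on $\nu$. There is $\alpha_\star\in(0,\infty)$ such that $s(\alpha,K)>0$ for $\alpha<\alpha_\star$, and $S(G)=\varnothing$ with high probability for $\alpha>\alpha_\star$. For $0<\alpha<\alpha_\star$, the derivative
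\[
 \pr=\pr(\alpha,K)=\frac{d}{dv}\,s(\alpha,K_v)\Big|_{v=0}
\]
exists and lies in $(0,\infty)$.
\end{proposition}

We call $\pr$ the \emph{pressure} on the boundary of $K$. The entropy $s$ is a limit of the positive temperature variational formula of \cite{OAI26}; see \eqref{eq:sformula}.

\subsection{Strong freezing}

Let $R_r$ be the fraction of solutions that have another solution within Hamming distance $r$. Let $Q_k$ be the fraction that have another solution at distance exactly $k$. Both are set to $0$ if $Z=0$. Gong and Li \cite[Theorem~1.1]{GL26} proved that
\begin{equation}\label{eq:GL}
 \EE R_{\lfloor\delta n\rfloor}\le e^{-c\sqrt n}
\end{equation}
for some $\delta,c>0$ and all large $n$, whenever \eqref{eq:moments} holds and $\ind_K$ has a jump. They gave a heuristic reason to expect that $\sqrt n$ is the right order. We prove this and find the constant.

Call $\nu$ \emph{balanced} if it is nonlattice, or if it is lattice with span $d$ and $2X\in d\mathbb Z$ almost surely. Every symmetric law is balanced, and so is every law with a density. Put
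\[
 \ee_k=\min_{\rho\in\Sigma_k}\EE\Bigl|\sum_{i=1}^k\rho_iX_i\Bigr| .
\]
By Jensen's inequality, $\ee_k\ge\ee_1=\EE|X|$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:moments} and \eqref{eq:K}, and let $0<\alpha<\alpha_\star$. There is $\delta>0$ such that the following holds for every sequence of integers $1\le r=r_n\le\delta n$.
\begin{enumerate}
\item[(i)] If $\nu$ is balanced, then, in probability,
\[
 -\frac{\log R_r}{\sqrt n}\longrightarrow\pr\,\EE|X|,
 \qquad\text{and}\qquad
 -\frac{\log Q_k}{\sqrt n}\longrightarrow\pr\,\ee_k\quad\text{for each fixed }k\ge1 .
\]
\item[(ii)] For every $\nu$, there are $c,C>0$ such that $e^{-C\sqrt n}\le R_r\le e^{-c\sqrt n}$ with high probability.
\end{enumerate}
\end{theorem}

The upper bound in (ii) is \eqref{eq:GL}. The lower bound shows that the order $\sqrt n$ in \eqref{eq:GL} cannot be improved anywhere below capacity.

For the ABP, the exponent in (i) is $-\EE|X|\,\partial_\kappa s$. On any interval of margins where $s$ is given by the replica symmetric formula of \cite{KM89} with a smoothly varying saddle point, differentiating that formula gives
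\[
 \pr=\frac{\alpha}{\sqrt{1-q}}\;\EE\,\frac{\varphi}{\Psi}\Bigl(\frac{\kappa-\sqrt q\,\gamma}{\sqrt{1-q}}\Bigr),\qquad \Psi(x)=\PP(\gamma\ge x),
\]
where $q$ is the replica symmetric overlap. The formula of \cite{KM89} is proved for small $\alpha$ in \cite{Tal11,BNSX22}. Theorem~\ref{thm:main} does not assume replica symmetry.

For the SBP, $s=\log2+\alpha\log\PP(|\gamma|\le\kappa)$ at all densities below capacity \cite{PX24,ALS21}. Hence, for balanced $\nu$,
\[
 R_r=\exp\Bigl(-\Bigl(\frac{2\alpha\varphi(\kappa)\,\EE|X|}{\PP(|\gamma|\le\kappa)}+o(1)\Bigr)\sqrt n\Bigr).
\]
Unlike the entropy, the exponent is not universal. It is $\pr$ for Rademacher disorder and $\pr\sqrt{2/\pi}$ for Gaussian disorder.

\subsection{Outline of the proof}

In the ABP, a solution survives the reversal of its first coordinate exactly when its other coordinates satisfy the constraints with margins $\kappa+|g_{a1}|/\sqrt n$. This suggests that the cost of the reversal is the derivative of $ns$ in the margin, times $\EE|X|/\sqrt n$. To justify the guess we must compare two log partition functions to within $o(\sqrt n)$, although each is known only to within $o(n)$.

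We therefore compare with a third model, in which each constraint gets a weight $e^{-w\psi}$. Here $\psi$ is supported on a layer of small fixed width inside $K$, and $w=\EE|X|/\sqrt n$. The log partition function of this model is convex in $w$, so the derivative of its limit controls it even at this small scale. We pass from one model to the other one row at a time. Each replacement must have an expected error that is a small multiple of $n^{-1/2}$. A local limit theorem provides this unless the new row keeps only a small fraction of the solutions.

The heart of the proof is the treatment of that case, with no information on the solution set beyond its size. To see the idea, let $g$ be Gaussian and $h(\sigma)=g\cdot\sigma/\sqrt n$. Let $\br{\cdot}$ be the average over a set of configurations with weight $e^{f(h)}$, where $e^f$ approximates the indicator of an interval. Integration by parts gives
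\[
 \EE\br{F(h)f'(h)}-\EE\br{R_{12}F(h_1)f'(h_2)}=\EE\br{hF(h)-F'(h)},
\]
where $R_{12}$ is the overlap of two replicas. Take $|F|\le1$, equal to $+1$ near the left wall and $-1$ near the right wall. The first term is then the total force $\EE\br{|f'|}$ on the walls. In an exponentially large set, $|R_{12}|\le1-\theta$ for almost all pairs, so the second term is at most $1-\theta$ times the first. The force is therefore bounded, however steep the walls are.

Section~\ref{sec:ibp} makes this argument work for hard walls and any law with two moments. Section~\ref{sec:thin} computes the cost of perturbing one row, and Section~\ref{sec:proof} proves the theorem.

\subsection{Discussion and related work}

\paragraph{Earlier results and ideas that we use.}
Besides classical tools, the proof has two inputs. The first is the Poissonization and FKG bound of \cite{GL26}, which disposes of distances above a large constant. The second is the free energy formula in the preprint \cite{OAI26}; see also \cite{CM26}. We use only the fact that it is an infimum of Gaussian recursions. Deducing differentiability from such a formula and convexity follows the treatment of the Parisi formula in \cite{Pan08}.

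Talagrand \cite{Tal99,Tal11} introduced estimates for adding one half-space to an exponentially large set, based on the separation of its points. Nakajima and Sun \cite{NS23} extended them to intervals and subgaussian disorder, and deduced self-averaging and universality of the entropy. Proposition~\ref{prop:one}(a) is an estimate of this kind. The boundary estimates (b) and (c) are the additional ingredient needed here. Expanding a logarithm in replicas, as in Section~\ref{sec:thin}, is standard for diluted models \cite{PT04}, and the row-by-row replacement is Lindeberg's method.

\paragraph{What is not settled.}
Part (i) concerns typical instances. We do not identify the constant for $\EE R_r$, or the largest possible $\delta$, which is the subject of \cite{HK14}. We treat only sets satisfying \eqref{eq:K}, while \eqref{eq:GL} holds more generally. For unbalanced lattice laws we obtain only the order of the exponent. There the number of lattice points crossed by a flip depends on $\sum_i\sigma_i$, and we expect arithmetic corrections to the constant.

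\section{Integration by parts for one constraint}\label{sec:ibp}

Fix $\beta>0$ and $M\ge1$, and let $n/2\le N\le n$. Let $\mu$ be a probability measure on $\Sigma_N$ with all atoms at most $e^{-\beta n}$. Let $g\in\RR^N$ have independent entries of law $\nu$. Put $h(\sigma)=g\cdot\sigma/\sqrt n$, and let $\pi$ be the law of $h$ under $\mu$, a random measure on $\RR$. For an open interval $J\subseteq[-M,M]$ of length at least $1/M$, let $J^+$ be its closed $n^{-1/2}$-neighborhood, and put
\[
 \ell_J=-\log\pi(J),\qquad \Delta_J=\log\frac{\pi(J^+)}{\pi(J)}\le\ell_J .
\]
Both are $\infty$ if $\pi(J)=0$. In this section $n$ is large, constants $c,C$ depend only on $\nu,\beta,M$, and all estimates are uniform in $N,\mu,J$.

We first extract a bounded Rademacher component from $g$. Let $g'$ be an independent copy of $g$, and choose $B\ge1$ with $\PP(0<|g_1-g_1'|\le2B)>0$. If $0<|g_i-g_i'|\le2B$, put
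\[
 y_i=(g_i+g_i')/2,\qquad \xi_i=|g_i-g_i'|/2,\qquad\omega_i=\operatorname{sign}(g_i-g_i').
\]
Otherwise put $y_i=g_i$ and $\xi_i=0$, and let $\omega_i$ be a fresh uniform sign. Then $g_i=y_i+\xi_i\omega_i$, and $\omega$ is uniform on $\Sigma_N$ and independent of $(y,\xi)$. Moreover $\EE y_i=0$, $\EE y_i^2\le1$, $0\le\xi_i\le B$ and $\EE\xi_i^2>0$.

The row is \emph{light} if $|y|^2\le2n$, and \emph{heavy} otherwise. By the law of large numbers, it is heavy with probability $o(1)$. Throughout the paper, $T=n^{1/4}$.

\begin{proposition}\label{prop:one}
The following estimates hold.
\begin{enumerate}
\item[(a)] $\displaystyle\lim_{t\to\infty}\limsup_{n\to\infty}\sup_{N,\mu,J}\EE[\ell_J\wedge n;\,\ell_J>t]=0$, and $\PP(\ell_J>T,\ \mathrm{light})\le Ce^{-cT}$.
\item[(b)] $\PP(\Delta_J>T)=o(1/n)$.
\item[(c)] $\sqrt n\,\EE[\Delta_J\wedge T]\le C$ and $\sqrt n\,\EE[\Delta_J\wedge T;\,\mathrm{heavy}]=o(1)$. For each $t\ge1$,
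\[
 \sqrt n\,\EE[\Delta_J\wedge T;\,\ell_J>t]\le Ct^{-1/4}+o(1).
\]
\end{enumerate}
\end{proposition}

\subsection{Soft walls}

The contribution of $y$ is measured by $L\ge1$, where
\[
 L^2=1+\frac1n\int(y\cdot\sigma)^2\,d\mu(\sigma).
\]
We have $\EE L^2\le2$. The variables $L^2$ are uniformly integrable over $n,N,\mu$. Indeed, $y_i$ is the sum of a centered bounded variable and a centered variable of arbitrarily small variance, and the bounded parts contribute a bounded fourth moment to $y\cdot\sigma/\sqrt n$. Next, the inequality $e^{x-x^2/2}\le1+x+x^2/2$ gives
\[
 \EE[e^{ty\cdot\sigma/\sqrt n};\,\mathrm{light}]\le e^{3t^2/2}\qquad(t\in\RR).
\]
Thus $\EE[e^{(y\cdot\sigma)^2/(12n)};\,\mathrm{light}]\le\sqrt2$, and Jensen's inequality yields
\begin{equation}\label{eq:Ltail}
 \PP(L^2>t,\ \mathrm{light})\le Ce^{-ct}.
\end{equation}

Hamming balls of small linear radius have small exponential volume. Hence there is $\theta=\theta(\beta)\in(0,1/2)$ with
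\begin{equation}\label{eq:gap}
 \mu^{\otimes2}\{|\sigma\cdot\sigma'|>(1-2\theta)N\}\le e^{-\beta n/2}.
\end{equation}
For any pair outside this set, Hoeffding's inequality shows that $|\sum_i\xi_i^2\sigma_i\sigma_i'|\le(1-\theta)|\xi|^2$ except with exponentially small probability. By Markov's inequality there is $c_0>0$ such that, with $z=e^{-c_0n}$, the following holds with probability at least $1-Cz$:
\begin{equation}\label{eq:good}
 |\xi|^2\ge c_0n,\qquad
 \mu^{\otimes2}\Bigl\{\Bigl|\sum_i\xi_i^2\sigma_i\sigma_i'\Bigr|>(1-\theta)|\xi|^2\Bigr\}\le z^3 .
\end{equation}
We then call $\xi$ \emph{good}. We write $\PP'$ and $\EE'$ for probability and expectation over $\omega$, given $(y,\xi)$ with $\xi$ good.

Put $b=48/\theta$ and $\Lambda=\eta\sqrt n$, where $\eta\in(0,1)$ will be chosen in terms of $B$ and $\theta$. For $A\in[1,\Lambda]$ and $J=(a_1,a_2)$, define
\[
 p_0(x)=\begin{cases}\Lambda,&x\le0,\\[2pt] \dfrac{b\Lambda}{b+\Lambda x}\,e^{-\Lambda x/A},&x>0,\end{cases}
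 \qquad p_1(x)=p_0(x-a_1),\qquad p_2(x)=p_0(a_2-x),
\]
and
\[
 P=p_1+p_2,\qquad f(x)=-\int_x^\infty p_1-\int_{-\infty}^xp_2,\qquad U=e^f .
\]
Thus $f'=p_1-p_2$ and $|f'|\le\Lambda$, while $P\ge\Lambda$ outside $J$. Differentiating $p_0$, and treating the cases $\Lambda x\le A$ and $\Lambda x>A$ separately, gives
\begin{equation}\label{eq:pder}
 |p_i'|\le2\Lambda p_i,\qquad |p_i'|\le3p_i^2/b+2\Lambda p_i/A .
\end{equation}
Let $J'$ be the middle third of $J$. Since $p_0(x)\le(b/x)e^{-x}$ for $x>0$,
\begin{equation}\label{eq:far}
 p_1\le C\text{ on }[\inf J',\infty),\qquad p_2\le C\text{ on }(-\infty,\sup J'],\qquad U\ge c\text{ on }J'.
\end{equation}
Put $E_J(x)=e^{-\Lambda\operatorname{dist}(x,J)}$. From $\int_0^\infty p_0\le b\log(2A)+b$, \eqref{eq:far} and $|f'|\le\Lambda$, we get
\begin{equation}\label{eq:U}
 cA^{-2b}E_J\le U\le E_J,\qquad U\ge cE_{J'} .
\end{equation}

Define
\[
 \ell=-\log(z+\pi(U))\ge-1,\qquad \br{F}=e^{\ell}\int F\,U(h)\,d\mu .
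\]
The bracket has total mass less than one. Inside it, functions on $\RR$ are evaluated at $h(\sigma)$. Finally, let
\[
 \zeta(\sigma)=\frac1{\sqrt n}\sum_i\xi_i\omega_i\sigma_i,\qquad
 \Theta=\log\int e^{\zeta^2/(4B^2)}d\mu\ge0 .
\]
The variable $\zeta$ is subgaussian, so $\EE'e^\Theta\le\sqrt2$. Jensen's inequality, with the missing mass of the bracket placed at $\zeta=0$, gives
\begin{equation}\label{eq:zeta}
 \br{\zeta^2}\le4B^2(1+\ell+\Theta).
\end{equation}

\begin{lemma}\label{lem:ibp}
Let $\eta$ be small enough. Let $J$ be any bounded open interval of length at least $1/M$. Let $\Xi$ be a positive $C^1$ function on $[-1,\infty)$ with $|\Xi'|\le\theta\,\Xi/2$. Then
\begin{align}
 \EE'[\Xi(\ell)\br P]&\le C_1\,\EE'\bigl[\Xi(\ell)\sqrt{2+\ell+\Theta}\,\bigr],\label{eq:ibp1}\\
 \EE'\br{P^2}&\le C(\Lambda/A)\,\EE'\br P+C\,\EE'[2+\ell+\Theta],\label{eq:ibp2}
\end{align}
with constants independent of $A$, $J$ and $\Xi$.
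\end{lemma}

\begin{proof}
We use two test functions $F$, each with envelopes $\bar F\ge|F|$ and $F^*\ge|F'|$.
\begin{itemize}
\item For \eqref{eq:ibp1}, $F$ is continuous, equal to $1$ to the left of $J'$, equal to $-1$ to its right, and affine on $J'$. Take $\bar F=1$ and $F^*=6M$.
\item For \eqref{eq:ibp2}, take $\Xi=1$, $F=f'$, $\bar F=P$ and $F^*=3P^2/b+2\Lambda P/A$.
\end{itemize}
In both cases, by \eqref{eq:far} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:envelope}
 Ff'\ge\bar FP-C\bar F,\qquad \br{\bar F}\br P\le\br{\bar FP}.
\end{equation}

Regard $\omega$ as a point of $[-1,1]^N$. Let $\omega^i$ be $\omega$ with its $i$th coordinate replaced by an independent uniform variable on $[-1,1]$. For a Lipschitz function $\phi$, the fundamental theorem of calculus gives $\EE'[\omega_i\phi(\omega)]=\EE'\partial_i\phi(\omega^i)$. Apply this to $\phi=\Xi(\ell)\br{\sigma_iF}$, multiply by $\xi_i/\sqrt n$, and sum over $i$. This gives
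\begin{equation}\label{eq:identity}
 \EE'[\Xi\br{\zeta F}]=\sum_i\frac{\xi_i^2}n\,
 \EE'\Bigl[\Xi\br{F'+Ff'}-(\Xi+\Xi')\br{\sigma_iF}\br{\sigma_if'}\Bigr],
\end{equation}
where $\Xi,\Xi'$ are evaluated at $\ell$, and the $i$th summand is evaluated at $\omega^i$.

Replacing $\omega^i$ by $\omega$ moves every $h(\sigma)$ by at most $2B/\sqrt n$. By \eqref{eq:pder}, it multiplies each of $U,p_1,p_2,F^*,e^\ell,\Xi$ by $1+O(\eta)$, and it changes $F$ by $O(\eta)\bar F$. The implicit constants depend only on $B$. By \eqref{eq:envelope} and the bound on $\Xi'$, the expression in the $i$th summand is therefore at least
\[
 \Xi\Bigl\{\bigl(1-\tfrac\theta2-O(\eta)\bigr)\br{\bar FP}-C\br{\bar F}-2\br{F^*}-\br{\sigma_iF}\br{\sigma_if'}\Bigr\},
\]
now evaluated at $\omega$. By \eqref{eq:good} and $e^\ell\le1/z$,
\[
 \sum_i\frac{\xi_i^2}{|\xi|^2}\br{\sigma_iF}\br{\sigma_if'}
 \le(1-\theta)\br{\bar F}\br P+4\Lambda^2z\le(1-\theta)\br{\bar FP}+1 .
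\]
Choose $\eta$ so that the $O(\eta)$ term is at most $\theta/4$. Since $|\xi|^2\ge c_0n$, \eqref{eq:identity} yields
\[
 \frac\theta4\,\EE'[\Xi\br{\bar FP}]\le
 \EE'\bigl[\Xi\bigl(C\br{|\zeta|\bar F}+C\br{\bar F}+2\br{F^*}+1\bigr)\bigr].
\]
For the first test function, this and \eqref{eq:zeta} give \eqref{eq:ibp1}. For the second, use $6/b=\theta/8$ and $C|\zeta|P\le\theta P^2/16+C'\zeta^2$ to absorb the terms in $P^2$. Then \eqref{eq:zeta} and $A\le\Lambda$ give \eqref{eq:ibp2}.
\end{proof}

The force $\br P$ is the rate at which $\ell$ decreases as the walls move apart. Moving them far apart gives a tail bound for
\[
 \tilde\ell_J=-\log(z+\pi(E_J)).
\]

\begin{lemma}\label{lem:tail}
For $t\ge CL^2$, we have $\PP'(\tilde\ell_J>t)\le Ce^{-ct}$.
\end{lemma}

\begin{proof}
Take $A=1$, and let $\ell_u$ be the value of $\ell$ for the interval $(a_1-u,a_2+u)$. Then $\partial_u\ell_u=-\br P$, and $|\ell_0-\tilde\ell_J|\le C$ by \eqref{eq:U}. Let $\chi(x)=(1+e^{-\theta x/2})^{-1}$, so that $|\chi''|\le\theta\chi'/2$. For $t\ge2$, define
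\[
 I(u)=\EE'\chi(\ell_u-t+2C_1\sqrt t\,u).
\]
Applying \eqref{eq:ibp1} with $\Xi$ a translate of $\chi'$, we obtain
\[
 I'(u)\ge C_1\EE'\Bigl[\chi'(\ell_u-t+2C_1\sqrt t\,u)\bigl(2\sqrt t-\sqrt{2+\ell_u+\Theta}\,\bigr)\Bigr].
\]
The integrand is nonnegative if $\ell_u\le2t$ and $\Theta\le t$. If $\ell_u>2t$, the factor $\chi'$ is at most $e^{-\theta\ell_u/4}$. Since also $\EE'e^\Theta\le\sqrt2$, it follows that $I'(u)\ge-Ce^{-ct}$ for all $u\ge0$. With $u_0=\sqrt t/(4C_1)$, we conclude that
\[
 \tfrac12\PP'(\ell_0\ge t)\le I(0)\le\EE'\chi(\ell_{u_0}-t/2)+Ce^{-ct}.
\]
Now $\int x^2d\pi\le2L^2+8B^2\Theta$. Suppose that $t\ge CL^2$ and $\Theta\le ct$, with $C$ large and $c$ small. Then $u_0>2M$, and Chebyshev's inequality gives $\pi([-u_0/2,u_0/2])\ge1/2$. By \eqref{eq:U}, $\ell_{u_0}$ is then bounded by a constant. As $\PP'(\Theta>ct)\le\sqrt2e^{-ct}$, the lemma follows.
\end{proof}

\subsection{From soft walls to hard walls}

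The mass that leaks through the walls is measured by
\[
 W=\frac{\pi(E_J\ind_{J^c})}{z+\pi(J)},\qquad \cX=\log(1+W).
\]
Note that $-\log(z+\pi(J))=\tilde\ell_J+\cX$.

\begin{lemma}\label{lem:leak}
For all $x\ge1$,
\begin{gather}
 \EE'[W\wedge1]\le\frac{CL}{\sqrt n},\qquad
 \EE'\Bigl[(W\wedge1)\sqrt{1+\tilde\ell_J}\Bigr]\le\frac{CL^2}{\sqrt n},\label{eq:leak1}\\
 \PP'(\cX>x)\le C\Bigl(\frac{Le^{-cx}}{\sqrt n}+\frac{L^2}n\Bigr).\label{eq:leak2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:U} and Lemma~\ref{lem:tail} for $J'$, we have $\EE'\ell\le CL^2$ for every $A\in[1,\Lambda]$. Lemma~\ref{lem:ibp}, with $\Xi=1$ and with $\Xi(\ell)=\sqrt{\ell+2/\theta}$, then gives
\[
 \EE'\br P\le CL,\qquad \EE'\bigl[\br P\sqrt{\ell+2/\theta}\,\bigr]\le CL^2,\qquad
 \EE'\br{P^2}\le C(L\Lambda/A+L^2).
\]
By \eqref{eq:U}, $\br{\ind_{J^c}}\ge c\min\{1,A^{-2b}W\}$ and $\ell\ge\tilde\ell_J$. Since $P\ge\Lambda$ on $J^c$, the choice $A=1$ proves \eqref{eq:leak1}. For general $A$ we get
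\[
 \PP'(W\ge A^{2b})\le C\Lambda^{-2}\EE'\br{P^2}\le C\Bigl(\frac L{A\Lambda}+\frac{L^2}{\Lambda^2}\Bigr).
\]
If $\cX>x\ge1$, then $W\ge e^{x/2}$. So $A=\min\{e^{x/(4b)},\Lambda\}$ gives \eqref{eq:leak2}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
Let $\mathcal B$ be the event that $\xi$ is not good, or $\cX>T/6$, or $\tilde\ell_J>c_0n/2$. Off $\mathcal B$ we have $\pi(J)\ge z$. Since $E_J\ge1/3$ on $J^+$, it follows that
\begin{equation}\label{eq:offB}
 \ell_J\le\tilde\ell_J+\cX+1,\qquad \Delta_J\le\log(1+6W)\le6\cX\le T\qquad\text{off }\mathcal B.
\end{equation}
Lemmas~\ref{lem:tail} and~\ref{lem:leak} give $\PP'(\mathcal B)\le CL^2/n$.

There is a better bound when $L$ is small. Since $\pi(J)\ge\pi(E_{J'})-e^{-c\sqrt n}$, Lemma~\ref{lem:tail} for $J'$ gives
\begin{equation}\label{eq:hardtail}
 \PP'(\ell_J>T/6)\le Ce^{-cT}\qquad\text{if }L^2\le cT.
\end{equation}
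Both $\cX$ and $\tilde\ell_J$ are at most $\ell_J$, so \eqref{eq:hardtail} also bounds $\PP'(\mathcal B)$. By the uniform integrability of $L^2$,
\[
 \PP(\mathcal B)\le Cz+Ce^{-cT}+Cn^{-1}\EE[L^2;\,L^2>cT]=o(1/n).
\]
This proves (b). It also shows that $\mathcal B$ contributes $o(1)$ to every expectation in (a) and (c), including the factors $\sqrt n$.

For $x\ge1$ we have $\cX\le x(W\wedge1)$ on $\{\cX\le x\}$. Integrating \eqref{eq:leak2} gives
\begin{equation}\label{eq:Xtail}
 \sqrt n\,\EE'[\cX;\,x<\cX\le T]\le CLe^{-cx}+CL^2T/\sqrt n .
\end{equation}
With $x=1$ and \eqref{eq:leak1}, we obtain
\[
 \sqrt n\,\EE'[\cX;\,\mathcal B^c]\le CL+CL^2T/\sqrt n.
\]
The first two claims of (c) follow from \eqref{eq:offB}, because heaviness depends only on $y$ and $\EE[L;\,\mathrm{heavy}]=o(1)$. For the third claim we may assume that $t$ is large, and we take $x=t^{1/4}$. On $\mathcal B^c\cap\{\ell_J>t,\ \cX\le x\}$ we have $\tilde\ell_J\ge t/2$. By \eqref{eq:leak1}, this event contributes at most $Cxt^{-1/2}\EE L^2$. The rest is bounded by \eqref{eq:Xtail}.

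The second claim of (a) follows from \eqref{eq:hardtail} and \eqref{eq:Ltail}. For the first, use \eqref{eq:offB}. We have $\EE[\cX;\,\mathcal B^c]\to0$. The variables $\tilde\ell_J\ind\{\xi\text{ good}\}$ are uniformly integrable, by Lemma~\ref{lem:tail} and the uniform integrability of $L^2$.
\end{proof}

\section{The cost of a thin perturbation}\label{sec:thin}

Fix $\beta\in(0,1/3]$, an integer $k\ge0$ and $\rho\in\Sigma_k$, and let $N=n-k$. We split a row into $g\in\RR^N$ and $k$ further entries. The latter appear only through
\[
 V=\sum_{i=1}^k\rho_iX_i,\qquad \ee_\rho=\EE|V|,\qquad H^\pm(\sigma)=h(\sigma)\pm V/\sqrt n .
\]
Thus $H^+$ and $H^-$ are the normalized inner products of the row with two configurations at distance $k$.

Choose $\tau_0\in(0,1)$ smaller than one tenth of the distance between any two points of $\partial K$. Let $\cR$ be the event that $g$ is light and $|V|\le\tau_0\sqrt n$. We call such a row \emph{regular}. By \eqref{eq:moments}, $\PP(|V|>\tau_0\sqrt n)=o(1/n)$.

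A \emph{cavity measure} is a measure $\mu$ on $\Sigma_N$ with atoms at most $e^{-\beta n}$ and total mass $|\mu|\le1-e^{-n}$. For a weight $u:\Sigma_N\to[0,\infty)$, put
\[
 \Pi(u)=1-|\mu|+\int u\,d\mu,\qquad \cL(u)=-\log\Pi(u)\le n .
\]
Let $\bar\mu$ be $\mu$ plus $1-|\mu|$ times the uniform probability measure. Section~\ref{sec:ibp} applies to $\bar\mu$ with $\beta/2$ in place of $\beta$, and from now on $\ell_J$ and $\Delta_J$ refer to $\bar\mu$. If $u\ge\ind_J(h)$, then $\cL(u)\le\ell_J$.

For $\tau\in(0,\tau_0]$, let $\psi=\tau^{-1}\ind_{K\setminus K_{-\tau}}$. We compare the weights
\[
 \upair=\ind_K(H^+)\ind_K(H^-),\qquad u^w=\ind_K(H^+)e^{-w\psi(H^+)} .
\]
The \emph{cost} of a weight is $\cC(u)=\cL(u)-\cL(u^0)$. In this section, constants depend only on $\nu,\beta,K$, and on $k$ where indicated.

\begin{lemma}\label{lem:cost}
For every $\eps>0$ there is $\tau\in(0,\tau_0]$, independent of $k$ and $\rho$, and there are numbers $\cP(\mu)$, such that the following hold uniformly over cavity measures.
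\begin{enumerate}
\item[(a)] If $k=0$ and $|v|\le\tau$ is fixed, then $|\EE\,\cC(\ind_{K_{-v}}(h))-v\cP(\mu)|\le\eps|v|+o(1)$.
\item[(b)] Uniformly in $|w|\le\tau$,
\[
 |\EE\,\cC(u^w)-w\cP(\mu)|\le(\eps+o(1))|w|+Cw^2/\tau^2 .
\]
The same holds with the expectation restricted to $\cR$.
\item[(c)] If $\nu$ is balanced, then $|\sqrt n\,\EE[\cC(\upair);\cR]-\ee_\rho\cP(\mu)|\le(1+\ee_\rho)\eps+o(1)$.
\item[(d)] For every $\nu$, we have $\EE[\cC(\upair);\cR]\le C_k/\sqrt n$. Outside an event of probability $o(1/n)$, the variable $\cC(\upair)\ind_{\cR^c}$ is bounded by a nonnegative variable of mean $o(n^{-1/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to boundedly many replicas.}
Let $K'\subseteq K''$ be obtained from $K$ by moving each endpoint by at most $2\tau_0$, with either choice of open or closed ends. Suppose that their corresponding endpoints are within distance $v\ge0$. Write $\Pi'=\Pi(\ind_{K'}(h))$ and $\Pi''=\Pi(\ind_{K''}(h))$. For an integer $j_0\ge0$,
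\begin{equation}\label{eq:series}
 \log\frac{\Pi''}{\Pi'}=\sum_{j=1}^{j_0}\frac{(1-\Pi')^j-(1-\Pi'')^j}j+\int_{\Pi'}^{\Pi''}\frac{(1-x)^{j_0}}x\,dx
 =:\mathrm{Main}+\mathrm{Rem}.
\end{equation}
Both terms are nonnegative. Their sum is at most $n$, and $\mathrm{Main}\le j_0$.

Pass from $K'$ to $K''$ in at most $C(1+v\sqrt n)$ steps, each moving one endpoint outward by at most $n^{-1/2}$. To each step attach the open interval $J$ of length $\tau_0$ that lies in the current set and is adjacent to that endpoint. Before the step, $\Pi\ge e^{-\ell_J}$. The step increases $\log\Pi$ by at most $\Delta_J$. Summing over these intervals,
\begin{equation}\label{eq:chain}
 \mathrm{Rem}\le\sum_J\Delta_J(1-e^{-\ell_J})^{j_0}.
\end{equation}
By Proposition~\ref{prop:one}(c), for every $t\ge1$,
\[
 \sqrt n\,\EE\bigl[(\Delta_J\wedge T)(1-e^{-\ell_J})^{j_0}\bigr]\le C(1-e^{-t})^{j_0}+Ct^{-1/4}+o(1).
\]
On a light row, all the $\Delta_J$ are at most $T$ except with probability $Cne^{-cT}$, by Proposition~\ref{prop:one}(a). We can therefore choose $j_0$ in terms of $\eps$ so that
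\begin{equation}\label{eq:rem}
 \EE[\mathrm{Rem};\,\mathrm{light}]\le(\eps/2+o(1))(v+n^{-1/2}).
\end{equation}

For $\upair$, condition on $V$ with $|V|\le\tau_0\sqrt n$, and take
\begin{equation}\label{eq:pairsets}
 K''=K-V/\sqrt n,\qquad K'=(K-V/\sqrt n)\cap(K+V/\sqrt n),\qquad v=2|V|/\sqrt n .
\end{equation}
There are at most $C(1+|V|)$ steps, and $V$ is independent of $g$. Now (d) follows from Proposition~\ref{prop:one} and from \eqref{eq:chain} with $j_0=0$. The exceptional event is that $|V|>\tau_0\sqrt n$ or some $\Delta_J>T$. The bounding variable is $\ind_{\mathrm{heavy}}\sum_J(\Delta_J\wedge T)$.

\emph{Step 2: windows of fixed width.}
Given $\sigma^1,\dots,\sigma^j\in\Sigma_N$, let $(\gamma_1,\dots,\gamma_j)$ be a centered Gaussian vector with covariances $\sigma^l\cdot\sigma^{l'}/N$. Define
\[
 \mathcal G_j=\sum_{\kappa\in\partial K}\varphi(\kappa)\,\PP(\gamma_2,\dots,\gamma_j\notin K\mid\gamma_1=\kappa),\qquad
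 \cP(\mu)=\sum_{j=1}^{j_0}\int\mathcal G_j\,d\mu^{\otimes j}.
\]
Write $h_l=h(\sigma^l)$. Since $1-\Pi'=\mu(h\notin K')$, and likewise for $\Pi''$, the $j$th term of $\mathrm{Main}$ is the average of $j$ expressions of the form
\begin{equation}\label{eq:term}
 \mu^{\otimes j}\bigl\{h_1\in K''\setminus K',\ h_l\notin K^{(l)}\text{ for }2\le l\le j\bigr\},\qquad K^{(l)}\in\{K',K''\}.
\end{equation}
By \eqref{eq:gap}, up to an exponentially small error we may restrict to \emph{separated} tuples, for which $|\sigma^1\cdot\sigma^l|\le(1-2\theta)N$ for all $l\ge2$. For these tuples, each $\gamma_l$ with $l\ge2$ has a bounded conditional density given $\gamma_1$. Hence
\[
 \varphi(x)\,\PP(\gamma_l\notin K^{(l)}\text{ for }2\le l\le j\mid\gamma_1=x)
\]
is Lipschitz in $x$ and in the endpoints of the sets, with constant $C_j$.

The multivariate central limit theorem applies uniformly over tuples. To see this, pass to a subsequence along which the frequencies of the $2^j$ sign patterns $(\sigma_i^1,\dots,\sigma_i^j)$ converge. For $\{K',K''\}=\{K,K_{-v}\}$ with $|v|\le\tau$ fixed, the expectation of \eqref{eq:term} is therefore
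\begin{equation}\label{eq:macro}
 |v|\Bigl(\int\mathcal G_j\,d\mu^{\otimes j}+O_j(\tau)\Bigr)+o(1).
\end{equation}
The same holds with $H^+$ in place of $h$. Choose $\tau$ so that the terms $O_j(\tau)$ with $j\le j_0$ add up to at most $\eps/2$ in absolute value. Then \eqref{eq:series}, \eqref{eq:rem} and \eqref{eq:macro} prove (a), since heavy rows contribute $o(1)$ to $\EE\,\mathrm{Rem}$ by Proposition~\ref{prop:one}(a).

For (b), take $K''=K-V/\sqrt n$ and $K'=K_{-\tau}-V/\sqrt n$. Put $\mathsf x=(\Pi''-\Pi')/\Pi''\in[0,1]$. Then
\[
 \cC(u^w)=-\log\bigl(1-(1-e^{-w/\tau})\mathsf x\bigr)=w\mathsf x/\tau+O(w^2/\tau^2),
\]
and
\[
 \mathsf x=\sum_{j=1}^{j_0}(\Pi''-\Pi')(1-\Pi'')^{j-1}+\mathsf x(1-\Pi'')^{j_0}.
\]
The summands have the form \eqref{eq:term}, and the last term is at most $\mathrm{Rem}$. As $\mathsf x\le1$ and $\PP(\cR^c)\to0$, we get $|\EE\mathsf x-\tau\cP(\mu)|\le\eps\tau+o(1)$, with or without the restriction to $\cR$. This proves (b).

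\emph{Step 3: windows of width $n^{-1/2}$.}
Use the sets \eqref{eq:pairsets}. By (d) and $\mathrm{Main}\le j_0$, we have $\EE[\mathrm{Main};\cR^c]=o(n^{-1/2})$. In view of \eqref{eq:rem}, it suffices to show that the event in \eqref{eq:term} has probability $(\ee_\rho\mathcal G_j+o(1))/\sqrt n$, uniformly over separated tuples. Again we pass to a subsequence along which the sign pattern frequencies converge.

Fix $V$. For large $n$, the set $K''\setminus K'$ consists of half-open intervals of length $2|V|/\sqrt n$. There is one around each left endpoint of $K$ if $V>0$, and one around each right endpoint if $V<0$. If $\nu$ is a balanced lattice law, $2|V|$ is a multiple of the span. This is the only use of balance.

We use the local limit theorems of Gnedenko and Stone \cite{Sto65}, \cite[Section~3.5]{Dur19}. For a bounded half-open interval $\mathcal I$, whose length in the lattice case is a multiple of the span, they state that
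\begin{equation}\label{eq:llt}
 \sup_{x\in\RR}\bigl|\sqrt t\,\PP(X_1+\dots+X_t\in x+\mathcal I)-|\mathcal I|\varphi(x/\sqrt t)\bigr|\longrightarrow0\qquad(t\to\infty).
\end{equation}

Some sign pattern $(s_1,\dots,s_j)$ occurs on a set of $(a+o(1))n$ coordinates with $a\ge2^{-j}$. Let $h_l'$ be the contribution to $h_l$ of the other coordinates, and condition on the entries of $g$ at those coordinates. By \eqref{eq:llt}, $h_1$ falls in the window around an endpoint $\kappa$ with conditional probability
\[
 \bigl(2|V|\varphi_a(\kappa-h_1')+o(1)\bigr)/\sqrt n ,
\]
uniformly in the conditioning, where $\varphi_a$ is the $\mathcal N(0,a)$ density. When it does,
\[
 h_l=h_l'+s_ls_1(\kappa-h_1')+O(n^{-1/2}).
\]
The vector $(h_l')$ converges in law to a Gaussian vector $(\gamma_l')$. By separation, $\gamma_l'-s_ls_1\gamma_1'$ is nondegenerate for $l\ge2$. So $\sqrt n$ times the contribution of this window converges to
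\[
 2|V|\,\EE\Bigl[\varphi_a(\kappa-\gamma_1')\prod_{l\ge2}\ind\{\gamma_l'+s_ls_1(\kappa-\gamma_1')\notin K\}\Bigr]
 =2|V|\,\varphi(\kappa)\,\PP(\gamma_2,\dots,\gamma_j\notin K\mid\gamma_1=\kappa),
\]
where $(\gamma_l)$ now has the limiting covariance. By separation, the right side is continuous in that covariance.

By \eqref{eq:llt}, $\sqrt n$ times the probability of a window is at most $C_j(1+|V|)$. We may therefore integrate over $V$. Since $\EE V=0$, we have $\EE[2|V|;V>0]=\EE[2|V|;V<0]=\ee_\rho$. Summing over $\kappa\in\partial K$ proves (c).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We apply Section~\ref{sec:thin} to regularized partition functions. Let $u_1,\dots,u_m$ be weights on $\Sigma_N$ with values in $[0,e^{\beta/\alpha}]$, where $u_a$ depends only on row $a$. Put
\begin{equation}\label{eq:Zhat}
 \widehat Z=e^{2\beta n}+\sum_{\sigma\in\Sigma_N}\prod_{a\le m}u_a(\sigma).
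\end{equation}
Let $\widehat Z^{(a)}$ be the same expression without the factor $u_a$. Then $\mu(\sigma)=\prod_{a'\ne a}u_{a'}(\sigma)/\widehat Z^{(a)}$ is a cavity measure independent of row $a$, and
\begin{equation}\label{eq:cavity}
 \log\widehat Z=\log\widehat Z^{(a)}-\cL(u_a).
\end{equation}
For $k=0$ and $|w|\le w_0=\tau\min\{1,\beta/\alpha\}$, let $\widehat Z^w$ be \eqref{eq:Zhat} with the weight $u^w$ in every row. The function $\Phi_n(w)=n^{-1}\log\widehat Z^w$ is convex. We fix a bounded open interval $J_0\subseteq K$ at distance more than $2\tau_0$ from $\partial K$.

\subsection{Entropy and pressure}

A \emph{step path} $\mathbf q$ consists of numbers $0=q_{-1}\le q_0\le\dots\le q_l=1$ and $0=\lambda_0<\dots<\lambda_l=1$. For a bounded function $f$, put $F_l=f$ and
\[
 F_{i-1}(x)=\lambda_i^{-1}\log\EE\exp\bigl(\lambda_iF_i(x+\sqrt{q_i-q_{i-1}}\,\gamma)\bigr),\qquad \mathcal V_f(\mathbf q)=F_{-1}(0).
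\]
For $i=0$ the recursion is read as a plain expectation. We quote the main theorem of \cite{OAI26}, with the reduction to step paths from Section~3 of that paper.

\begin{theorem}[\cite{OAI26}]\label{thm:oai}
There is an explicit functional $S_{\mathrm I}(\mathbf q)\in[0,\infty]$, not depending on $f$, such that for Gaussian disorder, $\alpha>0$ and $f\in C_c^\infty(\RR)$,
\[
 \frac1n\log\sum_{\sigma\in\Sigma_n}\exp\sum_{a\le m}f(g_a\cdot\sigma/\sqrt n)\longrightarrow
 \mathcal F(f)=\log2+\inf_{\mathbf q}\{\alpha\mathcal V_f(\mathbf q)+S_{\mathrm I}(\mathbf q)\}
\]
in expectation and in probability.
\end{theorem}

We may clearly add a constant to $f$. The convergence also holds for every $\nu$ satisfying \eqref{eq:moments}. Indeed, the second and third derivatives of the log partition function in one entry are $O(1/n)$ and $O(n^{-3/2})$. Replacing that entry by a Gaussian therefore changes the mean by
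\[
 O\bigl(n^{-3/2}+\EE\min\{X^2/n,\,|X|^3/n^{3/2}\}\bigr)=o(1/n).
\]
Concentration follows from the bounded differences inequality over the rows.

Choose $f_j\le0$, each a constant plus a function in $C_c^\infty$, with $f_j=0$ on $J_0$ and $e^{f_j}\to\ind_K$ almost everywhere. Choose $\psi_j\in C_c^\infty$ with $0\le\psi_j\le1/\tau$ and $\psi_j\to\psi$ almost everywhere.

\begin{lemma}\label{lem:Phi}
For $|w|\le w_0$, $\Phi_n(w)$ converges in $L^1$ to
\[
 \Phi(w)=\lim_{j\to\infty}\max\{2\beta,\mathcal F(f_j-w\psi_j)\}.
\]
If $\Phi(0)>3\beta$, then $\Phi$ is differentiable at $0$.
\end{lemma}

\begin{proof}
The weights $u^w$ and $u=e^{f_j(h)-w\psi_j(h)}$ both lie between $e^{-1}\ind_{J_0}(h)$ and $e$. For any cavity measure, therefore,
\[
 |\cL(u)-\cL(u^w)|\le\min\Bigl\{e^{\ell_{J_0}+1}\int|u-u^w|\,d\mu,\ (\ell_{J_0}\wedge n)+2\Bigr\}.
\]
By the central limit theorem, $\sup_\sigma\EE|u(\sigma)-u^w(\sigma)|\to0$ as $n\to\infty$ and then $j\to\infty$. By Proposition~\ref{prop:one}(a), the mean of the right side tends to zero in the same limit, uniformly in $\mu$. Replace the rows one at a time, using \eqref{eq:cavity}. This shows that $\Phi_n(w)$ is approximated in $L^1$ by its analogue with the weights $u$. The analogue converges to $\max\{2\beta,\mathcal F(f_j-w\psi_j)\}$, which proves the first claim.

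Now run the recursion with $f=f_j-w\psi_j$, and let dots denote derivatives in $w$. Writing $\widetilde\EE$ for the Gaussian average tilted by $e^{\lambda_iF_i}$, we have
\[
 \dot F_{i-1}=\widetilde\EE\dot F_i,\qquad
 \ddot F_{i-1}=\widetilde\EE\ddot F_i+\lambda_i\widetilde{\operatorname{Var}}(\dot F_i).
\]
Since $\lambda_i\le1$, induction gives $\ddot F_i+\dot F_i^2\le\tau^{-2}$ for all $i$. Taking the infimum over $\mathbf q$ shows that
\[
 w\longmapsto\mathcal F(f_j-w\psi_j)-\alpha w^2/(2\tau^2)
\]
is concave. Also $|\mathcal F(f_j-w\psi_j)-\mathcal F(f_j)|\le\beta$ for $|w|\le w_0$. So if $\Phi(0)>3\beta$, the maximum with $2\beta$ can be dropped, and $\Phi(w)-\alpha w^2/(2\tau^2)$ is concave. Since $\Phi$ is also convex, it is differentiable at $0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:entropy}]
We have $|\Phi_n(0)-n^{-1}\log(1+Z)|\le2\beta$. Letting $\beta\downarrow0$ in Lemma~\ref{lem:Phi} proves convergence to
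\begin{equation}\label{eq:sformula}
 s(\alpha,K)=\lim_{j\to\infty}\max\{0,\mathcal F(f_j)\},
\end{equation}
and $\Phi(0)=\max\{2\beta,s\}$. Clearly $s$ is nonincreasing in $\alpha$. Put $\alpha_\star=\sup\{\alpha:s(\alpha,K)>0\}$.

Add the rows one at a time with $\beta=1/10$. By \eqref{eq:cavity} and Proposition~\ref{prop:one}(a), $\Phi(0)\ge\log2-C\alpha$, so $\alpha_\star>0$. By the central limit theorem, a new row excludes any given $\sigma$ with probability at least $c>0$. Hence $\alpha_\star<\infty$. If $\alpha>\alpha'>\alpha_\star$, there are at most $e^{o(n)}$ solutions at density $\alpha'$ with high probability. By a union bound, the remaining rows exclude all of them with high probability.

Now let $\alpha<\alpha_\star$, and \emph{fix $\beta=s(\alpha,K)/4$ for the rest of the paper}. Given $\eps>0$, take $\tau$ from Lemma~\ref{lem:cost}. For fixed $|v|\le w_0$, replace $u^v$ by $\ind_{K_{-v}}(h)$ one row at a time. Parts (a) and (b) of Lemma~\ref{lem:cost} give
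\[
 \bigl|\max\{2\beta,s(\alpha,K_{-v})\}-\Phi(v)\bigr|\le\alpha\bigl(2\eps|v|+Cv^2/\tau^2\bigr).
\]
For small $|v|$ the maximum can be dropped, since $\Phi(v)\to4\beta$. As $v\to0$, all limit points of $(s(\alpha,K_{-v})-s(\alpha,K))/v$ therefore lie within $2\alpha\eps$ of $\Phi'(0)$. Since $\eps$ is arbitrary, $\pr$ exists and is finite, and
\begin{equation}\label{eq:pclose}
 |\Phi'(0)+\pr|\le2\alpha\eps .
\end{equation}
Positivity of $\pr$ is proved at the end of the paper and is not used before then.
\end{proof}

Convexity lets us pass to the microscopic scale. For $0<w_n<w\le w_0$, the slope of $\Phi_n$ over $[0,w_n]$ lies between its slopes over $[-w,0]$ and $[0,w]$. If $w_n\to0$, this slope therefore converges to $\Phi'(0)$ in probability. Also $Z\ge e^{3\beta n}$ with high probability, and then $\widehat Z^0=(1+o(1))Z$. By \eqref{eq:pclose}, for each fixed $x>0$ we have with high probability
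\begin{equation}\label{eq:tilt}
 \Bigl|\log\frac{\widehat Z^{x/\sqrt n}}{Z}+\pr\,x\sqrt n\Bigr|\le3\alpha\eps x\sqrt n .
\end{equation}

\subsection{Replacing pair constraints by a weak tilt}

Fix $k\ge1$. Let $D$ be an ordered $k$-tuple of distinct coordinates, and let $\rho\in\Sigma_k$. We identify the configurations satisfying $\sigma_D=\rho$ with $\Sigma_{n-k}$. Each row of $G$ then splits as in Section~\ref{sec:thin}.

Let $\Zpair_{D,\rho}$ and $\widehat Z^w_{D,\rho}$ be \eqref{eq:Zhat} with the weights $\upair$ and $u^w$, respectively. Thus $\Zpair_{D,\rho}-e^{2\beta n}$ counts the solutions with $\sigma_D=\rho$ that remain solutions when the coordinates in $D$ are reversed. From here on, constants may depend on $\alpha$ and $k$, but not on $\eps$.

\begin{lemma}\label{lem:swap}
Suppose that $\nu$ is balanced, and put $w=\ee_\rho/\sqrt n$.
\begin{enumerate}
\item[(a)] With high probability, $\Zpair_{D,\rho}\le e^{C\eps\sqrt n}\widehat Z^w_{D,\rho}$ for all $(D,\rho)$ simultaneously.
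\item[(b)] For each $(D,\rho)$, $\Zpair_{D,\rho}\ge e^{-C\eps\sqrt n}\widehat Z^w_{D,\rho}$ with probability $1-o(1)$, uniformly in $(D,\rho)$.
\end{enumerate}
For arbitrary $\nu$, (b) holds with $w=0$ and $\eps=1$.
\end{lemma}

\begin{proof}
Fix $(D,\rho)$. Let $u^*$ equal $\upair$ if the row is regular, and $u^w$ otherwise. Let $\widehat Z_a$ use $u^*$ in the first $a$ rows and $u^w$ in the others. Put $Y_a=\log(\widehat Z_a/\widehat Z_0)$. We first show that
\begin{equation}\label{eq:Ytail}
 \PP(|Y_m|\ge C\eps\sqrt n)\le8e^{-\eps n^{1/8}}.
\end{equation}
Put $\lambda=n^{-3/8}$. For either choice of sign, and for $x_0>0$ to be chosen, let
\[
 \Gamma(x)=\bigl(1+e^{-\lambda(\pm x-x_0)}\bigr)^{-1}.
\]
Then $0<\Gamma<1$, $|\Gamma'|\le\lambda\Gamma$ and $|\Gamma''|\le\lambda|\Gamma'|$.

Condition on all rows except row $a$, and write $\EE_a$ for the conditional expectation. Put $Y^-=\log(\widehat Z_a^{(a)}/\widehat Z_0^{(a)})$. By \eqref{eq:cavity},
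\[
 Y_a=Y^--\cL(u^*)+\cL_0(u^w),\qquad Y_{a-1}=Y^--\cL(u^w)+\cL_0(u^w).
\]
Here $\cL$ refers to the cavity measure of $\widehat Z_a$, and $\cL_0$ to that of $\widehat Z_0$. If the row is not regular, then $Y_a=Y_{a-1}$. If it is regular, both weights are at least $\ind_{J_0}(h)$. By Proposition~\ref{prop:one}(a), the three values of $\cL$ and $\cL_0$ then lie in $[0,T]$, except on an event of probability $Ce^{-cT}$. When they do, the mean value theorem gives
\[
 \Gamma(Y_a)-\Gamma(Y_{a-1})=\Gamma'(Y^-)\bigl(1+O(\lambda T)\bigr)\bigl(\cC(u^w)-\cC(\upair)\bigr),
\]
and also $\Gamma(Y_{a-1})=(1+O(\lambda T))\Gamma(Y^-)$. Note that $\lambda T=n^{-1/8}$. In particular, $\Gamma(Y^-)\le2\EE_a\Gamma(Y_{a-1})$.

The two costs are nonnegative and at most $n$. By Lemma~\ref{lem:cost}, their expectations on $\cR$ are $O(n^{-1/2})$ for fixed $\eps$, and they differ by at most $C\eps/\sqrt n$. Consequently,
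\[
 \EE\Gamma(Y_a)\le\Bigl(1+\frac{C_2\eps\lambda}{\sqrt n}\Bigr)\EE\Gamma(Y_{a-1})+Cne^{-cT}.
\]
Take $x_0=(C_2\alpha+1)\eps\sqrt n$. Since $\Gamma(Y_0)\le e^{-\lambda x_0}$ and $\lambda\sqrt n=n^{1/8}$, iteration gives
\[
 \EE\Gamma(Y_m)\le e^{C_2\alpha\eps n^{1/8}}\bigl(e^{-\lambda x_0}+Cn^2e^{-cT}\bigr)\le2e^{-\eps n^{1/8}} .
\]
As $\Gamma(x)\ge1/2$ when $\pm x\ge x_0$, this proves \eqref{eq:Ytail}.

For (a), take a union bound in \eqref{eq:Ytail} over the at most $(2n)^k$ pairs $(D,\rho)$. Here we use a single decomposition $g_{ai}=y_{ai}+\xi_{ai}\omega_{ai}$ of all the entries. If row $a$ is irregular for some $(D,\rho)$, then
\[
 \sum_{i\le n}y_{ai}^2>2n\qquad\text{or}\qquad\max_i|g_{ai}|>\tau_0\sqrt n/k.
\]
This has probability $o(1)$, so with high probability there are $o(n)$ such rows. Since $\upair\le e^{w/\tau}u^w$, it follows that $\Zpair_{D,\rho}\le e^{o(\sqrt n)}\widehat Z_m$ for all $(D,\rho)$.

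For (b), replace $u^*$ by $\upair$ one row at a time. Since $\cC(u^w)\ge0$, each replacement lowers $\log\widehat Z$ by at most $\cC(\upair)\ind_{\cR^c}$, computed with a cavity measure independent of that row. By Lemma~\ref{lem:cost}(d) and Markov's inequality, the total loss is $o(\sqrt n)$ in probability. Together with \eqref{eq:Ytail}, this proves (b).

For arbitrary $\nu$, run the same argument with $w=0$ and $\eps=1$. Then $\cC(u^0)=0$, and Lemma~\ref{lem:cost}(d) replaces parts (b) and (c) of that lemma.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $\nu$ is balanced. Fix $k\ge1$ and $\eps>0$, and put $w=\ee_k/\sqrt n$.

The weights $u^w$ decrease with $w$, and $\ee_\rho\ge\ee_k$ for all $\rho$. So Lemma~\ref{lem:swap}(a) gives, with high probability,
\begin{equation}\label{eq:upper}
 ZQ_k\le\sum_{D,\rho}\Zpair_{D,\rho}\le(2n)^ke^{C\eps\sqrt n}\,\widehat Z^w .
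\end{equation}

For the lower bound, choose $\rho$ with $\ee_\rho=\ee_k$. There is $\theta'>0$ such that at most $e^{\beta n}$ configurations have fewer than $\theta'n$ coordinates of some sign. Their contribution to $\widehat Z^w\ge e^{2\beta n}$ is negligible. Every other configuration has $\sigma_D=\rho$ for a fraction at least $(\theta'/2)^k$ of the tuples $D$. Hence the average of $\widehat Z^w_{D,\rho}/\widehat Z^w$ over $D$ is at least a constant $2c_k>0$. Each of these ratios is at most one, so a fraction at least $c_k$ of them are at least $c_k$.

By Markov's inequality, with high probability the bound of Lemma~\ref{lem:swap}(b) fails for a fraction less than $c_k$ of the tuples. Some $D$ then satisfies both bounds, and
\begin{equation}\label{eq:lower}
 ZQ_k\ge\Zpair_{D,\rho}-e^{2\beta n}\ge c_ke^{-C\eps\sqrt n}\,\widehat Z^w-e^{2\beta n}.
\end{equation}
The last term is negligible because $Z\ge e^{3\beta n}$. Combining \eqref{eq:tilt}, \eqref{eq:upper} and \eqref{eq:lower}, and letting $\eps\downarrow0$, we obtain $-n^{-1/2}\log Q_k\to\pr\,\ee_k$ in probability.

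For large distances we use the following estimate of Gong and Li: there are $\delta,c>0$ such that, for large $n$,
\begin{equation}\label{eq:GLk}
 \EE Q_k\le3\sqrt m\,e^{-c\sqrt{nk}}\qquad(1\le k\le\delta n).
\end{equation}
This is the bound for a single distance in \cite[Section~3.3]{GL26}. Their Proposition~2.2 applies to a single distance because its proof uses only the symmetry of the relation between the two configurations.

Choose $k_0$ with $c\sqrt{k_0}>\pr\,\ee_1+1$. By \eqref{eq:GLk} and Markov's inequality, with high probability
\[
 \sum_{k_0<k\le\delta n}Q_k\le e^{-\pr\ee_1\sqrt n}.
\]
Since $Q_1\le R_r\le\sum_{k\le\delta n}Q_k$ and $\ee_k\ge\ee_1=\EE|X|$, part (i) follows.

For arbitrary $\nu$, the argument for \eqref{eq:lower} applies with $k=1$, $w=0$ and $\eps=1$. It gives $R_r\ge Q_1\ge e^{-C\sqrt n}$ with high probability. The upper bound in (ii) follows from \eqref{eq:GL} and Markov's inequality.

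Finally, comparing (i) with \eqref{eq:GL} for Gaussian disorder shows that $\pr>0$. This also completes the proof of Proposition~\ref{prop:entropy}.
\end{proof}

\end{document}
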